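\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}_n}
\newcommand{\cB}{\mathcal{B}_n}
\newcommand{\cC}{\mathcal{C}_n}
\newcommand{\cD}{\mathcal{D}_n}
\newcommand{\cE}{\mathcal{E}_n}
\newcommand{\cO}{\mathcal{O}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\widehat{M}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of asymptotic equivalence\\ for nonparametric additive regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
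\maketitle

\begin{abstract}
Jirak, Meister and Rohde have shown that additive regression with random design is asymptotically equivalent to a vector-valued Gaussian white noise model, even if the number of components grows with the sample size. We give a short and elementary proof of their theorem. After projection onto step functions, the two experiments are matched by one invertible matrix, and the error is controlled by the variance of one sample mean. Sample splitting, pilot estimators and the spectral theory of the limiting operator are not needed, and the condition on the dimension becomes weaker. In a separate section we extend the result to every H\"older exponent above $1/2$.
\end{abstract}

\noindent\emph{MSC2020 subject classifications:} Primary 62G08; secondary 62B15.

\noindent\emph{Keywords:} Additive model, empirical Gram matrix, Le Cam distance, random design, white noise model.

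\section{Introduction}\label{sec:intro}

In nonparametric regression with random design, the data are i.i.d.\ pairs $(X_j,Y_j)$ with
\begin{equation}\label{eq:model}
Y_j \,=\, g(X_j)+\varepsilon_j\,,\qquad j=1,\ldots,n\,.
\end{equation}
Here the covariates have a known density $p_X$ on $[0,1]^d$, and the errors are independent of the covariates and $N(0,\sigma^2)$-distributed for a known $\sigma>0$. If $g$ is merely smooth, the attainable accuracy deteriorates quickly as $d$ grows. This effect disappears under the additive structure
\begin{equation}\label{eq:additive}
g(x)\,=\,\sum_{\ell=1}^d g_\ell(x_\ell)\,,\qquad x=(x_1,\ldots,x_d)\,,
\end{equation}
where univariate rates of convergence are available; see \cite{S1985} and, for sharp optimality, \cite{HKM2006}.

Le Cam's theory compares two models for all decision problems with bounded loss at once. For experiments $\mathcal P=(P_\vartheta)_{\vartheta\in\Theta}$ and $\mathcal Q=(Q_\vartheta)_{\vartheta\in\Theta}$ on Polish spaces, put
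$$ \delta(\mathcal P,\mathcal Q):=\inf_T\,\sup_{\vartheta\in\Theta}\TV(TP_\vartheta,Q_\vartheta)\,,\qquad \Delta(\mathcal P,\mathcal Q):=\max\{\delta(\mathcal P,\mathcal Q),\delta(\mathcal Q,\mathcal P)\}\,, $$
where $T$ ranges over Markov kernels and $\TV(P,Q):=\sup_F|P(F)-Q(F)|$. The experiments are equivalent if $\Delta=0$, and two sequences of experiments are asymptotically equivalent if $\Delta\to0$. We use three basic facts, for which we refer to \cite{LCY2000}. The distance $\Delta$ obeys the triangle inequality; it is at most $\sup_\vartheta\TV(P_\vartheta,Q_\vartheta)$ when the sample spaces agree; and passing to a sufficient statistic yields an equivalent experiment. We also use Pinsker's inequality $\TV^2\le\KL/2$, where $\KL$ is the Kullback--Leibler divergence.

The equivalence of univariate regression and white noise is due to \cite{BL1996}, and \cite{BCLZ2002} obtained it for random design under sharp smoothness conditions. \cite{R2008} treated the uniform design on $[0,1]^d$ for periodic classes of smoothness greater than $d/2$, and \cite{K2025} carried his approach over to spheres. The additive model was taken up by \cite{JMR2026}. For H\"older exponent $\beta\in(0,1]$ and $d=d_n\lesssim n^\alpha$, their Theorem~5.7 asserts asymptotic equivalence to the observation of
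\begin{equation}\label{eq:R}
R_n(t)\,=\,\int_0^t\big[\Gamma^{1/2}\tilde g\big](s)\,ds+\frac{\sigma}{\sqrt n}\,\tilde W(t)\,,\qquad t\in[0,1]\,,
\end{equation}
provided that
\begin{equation}\label{eq:JMR}
(2\beta+1)(\alpha+1)+4\alpha\beta(4\beta+1)\,<\,4\beta^2\,.
\end{equation}
In \eqref{eq:R}, $\tilde g=(g_1,\ldots,g_d)^\top$, the process $\tilde W$ is a standard Wiener process in $\R^d$, and $\Gamma$ is an operator determined by $p_X$, which we recall in Section~\ref{sec:wn}. Their proof, the only one we know of, runs through more than a dozen intermediate experiments. It splits the sample, analyses two pilot estimators and localizes twice, in the tradition of \cite{N1996}. It then reaches \eqref{eq:R} by way of a Brownian sheet and a spectral representation of $\Gamma$.

The present paper proves this theorem without any of these steps (Theorem~\ref{T:main}). In coordinates, the task is to compare $AG+\tau\xi$ with $G+\tau\xi$, where $G$ is the unknown coefficient vector, $\xi$ is standard normal, $\tau=\sigma/\sqrt n$ and $A$ is the square root of an empirical Gram matrix. We multiply the second observation by
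$$ B\,=\,I+(A-I)\Pi\,, $$
where $\Pi$ projects onto the coarse coefficients. The coarse columns of $A-I$ then affect only the covariance, and there are few of them. The other columns affect only the mean, where they meet the small coefficients of $g$. One second moment bound controls both errors. Since $B$ is invertible with high probability, both deficiencies are bounded together.

The step functions, the reduction to $AG+\tau\xi$ and the second moment bound already occur in \cite{JMR2026}; we prove all that we need about them. The principle of putting the coarse error into the covariance and the fine error into the mean is that of \cite{R2008}, who builds on \cite{BCLZ2002}. He implements it by Gram--Schmidt orthogonalization and special properties of the Fourier basis. Our contribution is to implement it by the matrix $B$, which works with the ordinary square root and needs neither a special basis nor a concentration inequality.

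The proof occupies Sections~\ref{sec:model}--\ref{sec:wn}, with two elementary lemmas verified in Section~\ref{sec:side}. Section~\ref{sec:ext} is not needed for it. There we show that another choice of $A$ covers all $\beta>1/2$, whereas \eqref{eq:JMR} requires $\beta>(1+\sqrt5)/4$.

\section{Regression model and step function approximation}\label{sec:model}

Fix constants $\sigma,C,\rho>0$ and $\beta\in(0,1]$. The parameter space $\Theta$ consists of all $\tilde g=(g_1,\ldots,g_d)^\top$ such that
\begin{equation}\label{eq:Hoelder}
|g_\ell(s)-g_\ell(t)|\le C|s-t|^\beta\,,\qquad |g_\ell(t)|\le C\,,\qquad s,t\in[0,1],\ \ell=1,\ldots,d\,.
\end{equation}
The design density is supported on $[0,1]^d$, where $\rho\le p_X\le1/\rho$. It need not be smooth. Let $\cA$ be the experiment given by \eqref{eq:model} and \eqref{eq:additive}. We write $X:=(X_1,\ldots,X_n)$ and $\tau:=\sigma/\sqrt n$. The Euclidean, Frobenius and $L_2(p_X)$-norms are denoted by $|\cdot|$, $\|\cdot\|_F$ and $\|\cdot\|_{p_X}$.

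For an integer $K\ge1$, divide $[0,1]$ into the cells $[0,1/K),\ldots,[1-1/K,1]$. Let $\Phi_K$ be the space of functions $x\mapsto\sum_\ell f_\ell(x_\ell)$ with every $f_\ell$ constant on each cell. Its dimension $K^*$ is at most $dK$. Let $g^{[K]}$ be the orthogonal projection of $g$ onto $\Phi_K$ in $L_2(p_X)$. The next lemma is proved in Section~\ref{sec:side}.

\begin{lem}\label{L:step}
\textup{(a)} For all $\tilde g\in\Theta$ we have $\|g-g^{[K]}\|_{p_X}^2\le C^2dK^{-2\beta}/\rho$.

\noindent\textup{(b)} Every $L_2(p_X)$-orthonormal basis $\psi_1,\ldots,\psi_{K^*}$ of $\Phi_K$ satisfies $\sum_k\psi_k^2\le dK/\rho$ on $[0,1]^d$.
\end{lem}

Let $\cB$ be the regression experiment with $g^{[K]}$ in place of $g$. The divergence between the laws of the data in $\cA$ and $\cB$ equals $\|g-g^{[K]}\|_{p_X}^2/(2\tau^2)$. Pinsker's inequality and Lemma~\ref{L:step}(a) therefore give
\begin{equation}\label{eq:AB}
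\Delta(\cA,\cB)\,\le\,b_n\,:=\,\frac{C\sqrt{nd}}{2\sigma\sqrt\rho}\,K^{-\beta}\,.
\end{equation}

\section{Dimension reduction}\label{sec:dim}

Arrange an orthonormal basis of $\Phi_K$ in a column $\psi=(\psi_1,\ldots,\psi_{K^*})^\top$, and define $G\in\R^{K^*}$ by $g^{[K]}=\psi^\top G$. The empirical Gram matrix
$$ \M\,:=\,\frac1n\sum_{j=1}^n\psi(X_j)\psi(X_j)^\top $$
has expectation $I$. Let $A$ be a square matrix, chosen as a function of $\M$, with $A^\top A=\M$. Any such choice is measurable, because $\M$ takes finitely many values. For the main theorem we will take $A=\M^{1/2}$. In the experiment $\cC$ one observes $X$ and
$$ Z\,:=\,AG+\tau\xi\,, $$
where $\xi\sim N(0,I)$ is independent of $X$.

\begin{proposition}\label{P:BC}
We have $\Delta(\cB,\cC)=0$.
\end{proposition}

\begin{proof}
Put $S:=n^{-1}\sum_jY_j\psi(X_j)$ in $\cB$ and $S:=A^\top Z$ in $\cC$. In either experiment, the likelihood ratio against $G=0$ is
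$$ \exp\big\{\tau^{-2}\big(G^\top S-G^\top\M G/2\big)\big\}\,, $$
so that $(X,S)$ is sufficient. In either experiment, the law of $S$ given $X$ is $N(\M G,\tau^2\M)$.
\end{proof}

\section{Removal of the covariates}\label{sec:removal}

We now compare $\cC$ with the experiment $\cD$ in which only $\zeta\sim N(G,\tau^2I)$ is observed. Let $J$ be a divisor of $K$, so that $\Phi_J\subseteq\Phi_K$. Choose the basis $\psi$ such that its first $J^*\le dJ$ elements span $\Phi_J$, and let $\Pi$ be the projection of $\R^{K^*}$ onto these coordinates. Then
\begin{equation}\label{eq:tail}
|(I-\Pi)G|\,=\,\|g^{[K]}-g^{[J]}\|_{p_X}\,\le\,\|g-g^{[J]}\|_{p_X}\,\le\,C\sqrt{d/\rho}\;J^{-\beta}\,.
\end{equation}
We use a standard type of bound for normal laws, whose proof is included in Section~\ref{sec:side}.

\begin{lem}\label{L:gauss}
Let $B=I+H$ be a square matrix with $\|H\|_F\le1/2$. Then $B$ is invertible, and for all vectors $a,b$,
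$$ \TV\big(N(a,\tau^2BB^\top),\,N(b,\tau^2I)\big)\,\le\,\|H\|_F+\frac{|a-b|}{2\tau}\,. $$
\end{lem}

The following proposition is the central step.

\begin{proposition}\label{P:key}
For every choice of $A$ as in Section~\ref{sec:dim},
$$ \Delta(\cC,\cD)\,\le\,\sup_{\tilde g\in\Theta}\,\E\min\Big\{1\,,\ 2\|(A-I)\Pi\|_F+\frac{|(A-I)(I-\Pi)G|}{2\tau}\Big\}\,. $$
\end{proposition}

\begin{proof}
Since $p_X$ is known, we may adjoin to $\zeta$ an independent copy of the design, again called $X$. Put $H:=(A-I)\Pi$, and let $B:=I+H$ if $\|H\|_F\le1/2$ and $B:=I$ otherwise. The matrix $B$ is invertible and depends on $X$ alone. Hence $\cD$ is equivalent to observing $(X,B\zeta)$.

The total variation distance between the laws of $(X,B\zeta)$ and $(X,Z)$ is the expected distance between the conditional laws given $X$, which are $N(BG,\tau^2BB^\top)$ and $N(AG,\tau^2I)$. This conditional distance never exceeds $1$. If $\|H\|_F>1/2$, it is therefore at most $2\|H\|_F$. If $\|H\|_F\le1/2$, we apply Lemma~\ref{L:gauss} together with the identity
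\[ AG-BG\,=\,(A-I)(I-\Pi)G\,. \qedhere \]
\end{proof}

\begin{proposition}\label{P:CD}
For $A=\M^{1/2}$ we have
$$ \Delta(\cC,\cD)\,\le\,d\sqrt K\,\Big(\frac{2\sqrt J}{\sqrt{\rho n}}+\frac{C}{2\sigma\rho}\,J^{-\beta}\Big)\,. $$
\end{proposition}

\begin{proof}
For deterministic $v\in\R^{K^*}$, the vector $\M v$ is an average of $n$ i.i.d.\ vectors with expectation $v$. By Lemma~\ref{L:step}(b) and orthonormality,
\begin{equation}\label{eq:moment}
\E|(\M-I)v|^2\,\le\,\frac1n\,\E\big[|\psi(X_1)|^2\,(\psi(X_1)^\top v)^2\big]\,\le\,\frac{dK}{\rho n}\,|v|^2\,.
\end{equation}
As $|\sqrt\lambda-1|\le|\lambda-1|$ for each eigenvalue $\lambda$ of $\M$, the same bound holds for $\E|(A-I)v|^2$. Summing it over the first $J^*$ unit vectors, and applying it to $v=(I-\Pi)G$ with \eqref{eq:tail}, we obtain
$$ \E\|(A-I)\Pi\|_F^2\le\frac{d^2JK}{\rho n}\,,\qquad \E|(A-I)(I-\Pi)G|^2\le\frac{C^2d^2KJ^{-2\beta}}{\rho^2n}\,. $$
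The claim follows from Proposition~\ref{P:key} and Jensen's inequality.
\end{proof}

\section{White noise model}\label{sec:wn}

Let $\|\cdot\|_{2,d}$ be the norm of $L_2([0,1],\R^d)$. The formula $[\Lambda^\top f](x):=\sum_\ell f_\ell(x_\ell)$ defines a bounded operator from this space to $L_2(p_X)$. With $\Lambda$ its adjoint, the operator in \eqref{eq:R} is $\Gamma:=\Lambda\Lambda^\top$. In terms of the univariate and bivariate marginals of $p_X$,
$$ [\Gamma f]_\ell(t)\,=\,p_{X,\ell}(t)f_\ell(t)+\sum_{k\ne\ell}\int_0^1f_k(s)\,p_{X,k,\ell}(s,t)\,ds\,. $$
Let $\cO$ be the experiment in which $R_n$ from \eqref{eq:R} is observed. The only property of $\Gamma$ that we need is
$$ \|\Gamma^{1/2}f\|_{2,d}^2\,=\,\langle f,\Lambda\Lambda^\top f\rangle_{2,d}\,=\,\|\Lambda^\top f\|_{p_X}^2\,. $$
It shows that $U(\Lambda^\top f):=\Gamma^{1/2}f$ is a well-defined linear isometry on the range of $\Lambda^\top$. This range contains $g$ and $\Phi_K$, and the drift in \eqref{eq:R} is $\Gamma^{1/2}\tilde g=Ug$.

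\begin{proposition}\label{P:DO}
With $b_n$ as in \eqref{eq:AB}, we have $\Delta(\cD,\cO)\le b_n$.
\end{proposition}

\begin{proof}
Let $\cE$ arise from $\cO$ on replacing the drift $Ug$ by $Ug^{[K]}$. By the Cameron--Martin formula, the divergence between the two laws is
$$ \frac{\|Ug-Ug^{[K]}\|_{2,d}^2}{2\tau^2}\,=\,\frac{\|g-g^{[K]}\|_{p_X}^2}{2\tau^2}\,, $$
so that $\Delta(\cE,\cO)\le b_n$ as in \eqref{eq:AB}. In $\cE$ the drift is $\sum_kG_ku_k$, where the functions $u_k:=U\psi_k$ are orthonormal. By the same formula, the likelihood ratio against $G=0$ is $\exp\{\tau^{-2}(G^\top\zeta-|G|^2/2)\}$, where $\zeta_k$ is the integral of $u_k^\top$ against the observed process. Thus $\zeta$ is sufficient. Its law is $N(G,\tau^2I)$, whence $\Delta(\cD,\cE)=0$.
\end{proof}

\paragraph*{Conclusion} Adding the bounds in \eqref{eq:AB} and in Propositions~\ref{P:BC}, \ref{P:CD} and \ref{P:DO}, we find that, whenever $J$ divides $K$,
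\begin{equation}\label{eq:final}
\Delta(\cA,\cO)^2\,\lesssim\,ndK^{-2\beta}+d^2K\Big(\frac Jn+J^{-2\beta}\Big)\,.
\end{equation}
The implied constant depends only on $\sigma$, $\rho$ and $C$. It remains to select $J$ and $K$.

\begin{theo}\label{T:main}
Let $\Theta$ be given by \eqref{eq:Hoelder}, and let the known design density be supported on $[0,1]^d$ with $\rho\le p_X\le1/\rho$ there. Suppose that $d=d_n\lesssim n^\alpha$ for some $\alpha\ge0$ with
\begin{equation}\label{eq:cond}
(2\beta+1)(\alpha+1)+4\alpha\beta(2\beta+1)\,<\,4\beta^2\,.
\end{equation}
Then the regression experiment $\cA$ and the white noise experiment $\cO$ are asymptotically equivalent. In particular, this holds under \eqref{eq:JMR}.
\end{theo}

\begin{proof}
Dividing \eqref{eq:cond} by $2\beta(2\beta+1)$ shows that there is a $\gamma$ with
$$ \frac{1+\alpha}{2\beta}\,<\,\gamma\,<\,\frac{2\beta}{2\beta+1}-2\alpha\,. $$
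Take $J:=\lceil n^{1/(2\beta+1)}\rceil$ and $K:=J\lceil n^\gamma/J\rceil$. Then $K\asymp n^\gamma$, since $\gamma>1/(2\beta+1)$. The right side of \eqref{eq:final} is bounded by a multiple of
$$ n^{1+\alpha-2\beta\gamma}+n^{2\alpha+\gamma-2\beta/(2\beta+1)}\,, $$
and both exponents are negative. Finally, \eqref{eq:JMR} implies \eqref{eq:cond} because $2\beta+1\le4\beta+1$.
\end{proof}

For bounded dimension, the conditions \eqref{eq:JMR} and \eqref{eq:cond} coincide. For growing dimension, \eqref{eq:cond} is weaker: in the Lipschitz case it allows $\alpha<1/15$ instead of $\alpha<1/23$.

\section{Extension to lower smoothness}\label{sec:ext}

Proposition~\ref{P:key} leaves the factor $A$ free. A triangular factor, as used by \cite{R2008}, replaces $K$ in \eqref{eq:moment} by the resolution of the vector $v$. This leads to the threshold $1/2$ familiar from univariate regression. The price is one concentration inequality, applied to $\M$ as in \cite{CDL2013}. It is the following case of Theorem~1.1 in \cite{T2012}. If $Q_1,\ldots,Q_n$ are independent positive semi-definite $q\times q$ matrices with $\lambda_{\max}(Q_j)\le L$ and $\sum_j\E Q_j=I$, then
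\begin{equation}\label{eq:Chernoff}
\mathbb P\Big(\lambda_{\min}\Big(\sum_jQ_j\Big)\le\frac12\Big)\,\le\,q\,(2/e)^{1/(2L)}\,.
\end{equation}

\begin{theo}\label{T:ext}
Theorem~\ref{T:main} remains valid if \eqref{eq:cond} is replaced by
$$ \frac12<\beta\le1\,,\qquad 0\le\alpha<\frac{2\beta-1}{4\beta+2}\,. $$
\end{theo}

\begin{proof}
Let $J=2^r$ and $K=2^m$ with $r\le m$, and choose $\psi$ such that each $\Phi_{2^i}$, $0\le i\le m$, is spanned by an initial segment. Block $0$ is the coordinate belonging to $\Phi_1$, and block $i\ge1$ consists of the coordinates added in passing from $\Phi_{2^{i-1}}$ to $\Phi_{2^i}$. Let $\Omega:=\{\lambda_{\min}(\M)>1/2\}$. By Lemma~\ref{L:step}(b) and \eqref{eq:Chernoff},
$$ \mathbb P(\Omega^c)\,\le\,dK\,(2/e)^{\rho n/(2dK)}\,. $$
Off $\Omega$ we keep $A=\M^{1/2}$. On $\Omega$ we take the block Cholesky factor: $A$ is block upper triangular, its diagonal blocks are symmetric positive definite, and $A^\top A=\M$.

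We first work on $\Omega$. Let $A_i$ and $\M_i=A_i^\top A_i$ be the upper left submatrices formed by blocks $0,\ldots,i$, and let $D$ be the last diagonal block of $A_i$. Let $w$ be supported in block $i$; we identify vectors that differ by padding with zeros. Then $Aw=A_iw=u+Dw$ with $u$ supported in the earlier blocks, while $(A_i^\top)^{-1}w=D^{-1}w$ by triangularity. Hence
$$ (A_i^\top)^{-1}(\M_i-I)w\,=\,u+(D-D^{-1})w\,. $$
Since $|\lambda-1|\le|\lambda-\lambda^{-1}|$ for $\lambda>0$, and $\lambda_{\min}(\M_i)>1/2$, it follows that
$$ |(A-I)w|^2\,=\,|u|^2+|(D-I)w|^2\,\le\,|u|^2+|(D-D^{-1})w|^2\,\le\,2\,|(\M_i-I)w|^2\,. $$
Now $\M_i$ is the empirical Gram matrix of $\Phi_{2^i}$, so \eqref{eq:moment} yields, for deterministic $w$ in block $i$,
\begin{equation}\label{eq:block}
\E\big[\mathbf 1_\Omega\,|(A-I)w|^2\big]\,\le\,\frac{2d\,2^i}{\rho n}\,|w|^2\,.
\end{equation}

Summing \eqref{eq:block} over the unit vectors in blocks $0,\ldots,r$ gives $\E[\mathbf 1_\Omega\|(A-I)\Pi\|_F]\lesssim dJ/\sqrt n$. As in \eqref{eq:tail}, the part of $G$ in block $i\ge1$ has norm at most $\|g-g^{[2^{i-1}]}\|_{p_X}\lesssim\sqrt d\,2^{-i\beta}$. By \eqref{eq:block} and the triangle inequality,
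$$ \tau^{-1}\,\E\big[\mathbf 1_\Omega\,|(A-I)(I-\Pi)G|\big]\,\lesssim\,d\sum_{i>r}2^{i(1/2-\beta)}\,\lesssim\,dJ^{1/2-\beta}\,. $$
Combining \eqref{eq:AB} with Propositions~\ref{P:BC}, \ref{P:key} and \ref{P:DO}, we arrive at
$$ \Delta(\cA,\cO)\,\lesssim\,\sqrt{nd}\,K^{-\beta}+dK(2/e)^{\rho n/(2dK)}+\frac{dJ}{\sqrt n}+dJ^{1/2-\beta}\,. $$
As $\alpha<(2\beta-1)/(2\beta+1)$, there is a $\gamma$ with $(1+\alpha)/(2\beta)<\gamma<1-\alpha$. For $K\asymp n^\gamma$ the first two terms tend to zero. For $J\asymp n^{1/(2\beta+1)}$ the last two are of order $d\,n^{-(2\beta-1)/(4\beta+2)}$, which tends to zero as well.
\end{proof}

\section{Proofs of the side results}\label{sec:side}

\begin{proof}[Proof of Lemma~\ref{L:step}]
If $f(x)=\sum_\ell f_\ell(x_\ell)$ and $f_2,\ldots,f_d$ have integral zero, then all cross terms vanish and
\begin{equation}\label{eq:orth}
\int_{[0,1]^d}f^2(x)\,dx\,=\,\sum_{\ell=1}^d\int_0^1f_\ell^2(t)\,dt\,.
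\end{equation}

(a) Let $f_\ell$ be $g_\ell$ minus its average over the current cell. Then $\int f_\ell=0$, $|f_\ell|\le CK^{-\beta}$ and $g-f\in\Phi_K$. By \eqref{eq:orth} and $p_X\le1/\rho$,
$$ \|g-g^{[K]}\|_{p_X}^2\,\le\,\|f\|_{p_X}^2\,\le\,C^2dK^{-2\beta}/\rho\,. $$

(b) Let $f\in\Phi_K$. Moving constants into $f_1$, we may assume that \eqref{eq:orth} holds. Each $f_\ell$ is constant on cells of length $1/K$, and $p_X\ge\rho$, so
$$ f^2(x)\,\le\,d\sum_{\ell}f_\ell^2(x_\ell)\,\le\,dK\sum_\ell\int_0^1f_\ell^2(t)\,dt\,\le\,\frac{dK}\rho\,\|f\|_{p_X}^2\,. $$
We finish by the usual reproducing kernel argument \citep[cf.][]{BM1998}. For fixed $x$, the function $f:=\sum_k\psi_k(x)\psi_k$ satisfies $f(x)=\|f\|_{p_X}^2=\sum_k\psi_k^2(x)$, and the claim follows on inserting it above.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:gauss}]
The spectral norm of $H$ is at most $1/2$. Hence $\det B>0$ and $\log\det B=\sum_{k\ge1}(-1)^{k-1}\tr(H^k)/k$. Since $|\tr(H^k)|\le\|H\|_F^k$ for $k\ge2$,
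$$ \tr H-\log\det B\,\le\,\frac12\sum_{k\ge2}\|H\|_F^k\,\le\,\|H\|_F^2\,. $$
The formula for the divergence of normal laws now gives
\begin{align*}
2\,\KL\big(N(a,\tau^2BB^\top),N(b,\tau^2I)\big)&\,=\,\tau^{-2}|a-b|^2+\tr(BB^\top-I)-2\log\det B\\
&\,=\,\tau^{-2}|a-b|^2+\|H\|_F^2+2(\tr H-\log\det B)\\
&\,\le\,\tau^{-2}|a-b|^2+3\|H\|_F^2\,,
\end{align*}
and Pinsker's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Birg\'e and Massart(1998)]{BM1998}
Birg\'e, L. and Massart, P. (1998). Minimum contrast estimators on sieves: exponential bounds and rates of convergence. \emph{Bernoulli} \textbf{4}, 329--375.

\bibitem[Brown et~al.(2002)]{BCLZ2002}
Brown, L.~D., Cai, T.~T., Low, M.~G. and Zhang, C.-H. (2002). Asymptotic equivalence theory for nonparametric regression with random design. \emph{Ann. Statist.} \textbf{30}, 688--707.

\bibitem[Brown and Low(1996)]{BL1996}
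Brown, L.~D. and Low, M.~G. (1996). Asymptotic equivalence of nonparametric regression and white noise. \emph{Ann. Statist.} \textbf{24}, 2384--2398.

\bibitem[Cohen, Davenport and Leviatan(2013)]{CDL2013}
Cohen, A., Davenport, M.~A. and Leviatan, D. (2013). On the stability and accuracy of least squares approximations. \emph{Found. Comput. Math.} \textbf{13}, 819--834.

\bibitem[Horowitz, Klemel\"a and Mammen(2006)]{HKM2006}
Horowitz, J., Klemel\"a, J. and Mammen, E. (2006). Optimal estimation in additive regression models. \emph{Bernoulli} \textbf{12}, 271--298.

\bibitem[Jirak, Meister and Rohde(2026)]{JMR2026}
Jirak, M., Meister, A. and Rohde, A. (2026). Asymptotic equivalence for nonparametric additive regression. arXiv:2602.10274.

\bibitem[Kroll(2025)]{K2025}
Kroll, M. (2025). Asymptotic equivalence of non-parametric regression with spherical regressors and Gaussian white noise. arXiv:2508.21656.

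\bibitem[Le~Cam and Yang(2000)]{LCY2000}
Le~Cam, L. and Yang, G.~L. (2000). \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer, New York.

\bibitem[Nussbaum(1996)]{N1996}
Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} \textbf{24}, 2399--2430.

\bibitem[Rei{\ss}(2008)]{R2008}
Rei{\ss}, M. (2008). Asymptotic equivalence for nonparametric regression with multivariate and random design. \emph{Ann. Statist.} \textbf{36}, 1957--1982.

\bibitem[Stone(1985)]{S1985}
Stone, C.~J. (1985). Additive regression and other nonparametric models. \emph{Ann. Statist.} \textbf{13}, 689--705.

\bibitem[Tropp(2012)]{T2012}
Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} \textbf{12}, 389--434.

\end{thebibliography}

\end{document}
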